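\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,multicol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\uM}{\underline{\mathcal M}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\qgr}{\operatorname{qgr}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
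\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\opn}{(\bP_S\smallsetminus E)^{[n]}}

\begin{document}

\title[Hilbert Schemes of Points and Cramer's Rule]
{Quantum Planes, Hilbert Schemes of Points\\ and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over any field, of the theorem of Nevins and
Stafford that the rank one torsion-free sheaves with $c_1=0$ and $\chi=1-n$ on
a noncommutative projective plane have a smooth projective fine moduli space of
dimension $2n$. We also recover their description of the locus of line bundles.

The main observation is that Cramer's rule equips every such sheaf with a
canonical system of generators. The moduli space is therefore a closed
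subscheme of a tower of Grassmann bundles, and no quotient has to be formed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The Hilbert scheme of $n$ points in $\bP^2$ is easy to construct because an
ideal sheaf comes with an embedding in $\cO$, so that its sections of large
degree define a point of a fixed Grassmannian. On a noncommutative plane the
natural substitutes for ideal sheaves are the rank one torsion-free sheaves with
$c_1=0$. These need not embed in $\cO$, and the classical construction is lost.

For the plane attached to the Weyl algebra, Le Bruyn \cite{LB} and Berest and
Wilson \cite{BW} described such sheaves by linear algebra data modulo change of
basis. Nevins and Stafford \cite{NS} then constructed projective moduli spaces
for all noncommutative planes, as geometric invariant theory (GIT) quotients of
spaces of monads. Independently, De Naeghel and Van den Bergh \cite{DV1}
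parametrized the line bundles on a generic Sklyanin plane by quiver
representations. Building on \cite{NS}, Li and Zhao \cite{LZ} studied the same
spaces through Bridgeland stability. The most direct treatment known to us is
that of Rains, who works on a wider class of surfaces
(\cite[Section~11.2]{Ra1}, \cite[Section~17.3]{Ra2}). He obtains
quasi-projectivity from a GIT quotient of a Quot scheme and properness from
Langton's argument.

In these constructions one chooses bases and then removes the choice by taking
a quotient. This leaves three things to be done:
\begin{enumerate}
\item compare torsion-freeness with stability for the group action;
\item construct the quotient and show that it is projective;
\item descend the universal family to the quotient.
\end{enumerate}
The purpose of this paper is to show that in rank one no choice is needed, and
hence no quotient.

\subsection{Rank One Modules on Quantum Planes}
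A noncommutative projective plane is a category $\qgr S$, where
$S=S(E,\cL,\sigma)$ is the Artin--Schelter regular algebra attached to a plane
cubic $E$, the sheaf $\cL=\cO_E(1)$ and an automorphism $\sigma$ of $E$ (see
Section~\ref{background}). Let $\epsilon\le\infty$\label{eps-def} be the least
positive integer $j$ for which $(\sigma^j)^*\cL\cong\cL$.

\begin{thm}[Theorems~\ref{construction}, \ref{smooth} and \ref{bundles}]
\label{main}
Let $S=S(E,\cL,\sigma)$ be defined over any field $k$, and let $n\geq 0$.
\begin{enumerate}
\item The rank one torsion-free objects of $\qgr S$ with $c_1=0$ and $\chi=1-n$
have a fine moduli space $\M_n$. It is smooth and projective of dimension $2n$.
\item The objects with torsion-free restriction to $E$ form a nonempty open
subscheme $\opn$ of $\M_n$.
\item If $n<\epsilon$, the points of $\opn$ are exactly the line bundles in
$\M_n$. This holds for all $n$ if $E$ is smooth and $|\sigma|=\infty$.
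\end{enumerate}
\end{thm}

\begin{remark}
In characteristic zero this is \cite[Theorem~8.11]{NS}, where $\M_n$ is written
$\M^{ss}_S(1,0,1-n)$. That result is the precise form of
\cite[Theorem~1.1]{NS}. The latter states part (3) with the hypothesis
$|\sigma|=\infty$ and no condition on $E$. For singular $E$ this hypothesis has
to be read as $\epsilon=\infty$: Example~\ref{example} shows that the literal
statement can fail.
\end{remark}

\subsection{Methods}
We represent a sheaf by a torsion-free graded module $M$ generated in degree
$m=2n$. A $p\times q$ matrix $A$ with entries in $S_d$ defines a linear map
$M_m^{\,p}\to M_{m+d}^{\,q}$, and we choose $p$, $q$ and $d$ so that the
dimension of the source exceeds that of the target by one. The maximal minors of
this map form a vector in $M_m^{\,p}$ that depends polynomially on $A$. A
dimension count shows that the coefficients of these polynomials span $M_m$. They
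are therefore generators of $M$, canonical up to one common scalar. It follows
that the moduli functor is a \emph{retract} of the scheme of modules with chosen
generators, and a retract of a separated scheme is a closed subscheme. This one
step produces the moduli scheme, its universal family and its embedding.

Thus we do not use the base change theory, \v Cech complexes, Beilinson spectral
sequence or semistable Kronecker complexes of \cite[Sections~4--6]{NS}. Nor do we
use GIT, \'etale slices, descent, stacks or the existence of noncommutative Quot
schemes. The results about $S$ that we quote are collected in
Section~\ref{background}, and none of them comes from \cite{NS}.

Several ingredients are borrowed. Determinants of \emph{square} matrices of the
above kind are the theta functions of Faltings \cite{Fa} and \'Alvarez-C\'onsul
and King \cite{AK}. Dimension counts are used to prove their nonvanishing in
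\cite{Es, BD}. Test objects with a one-dimensional space of homomorphisms appear
in the birational arguments of King and Schofield \cite{KS}, and cancelling scalar
automorphisms by determinant line bundles is standard \cite[Section~4.6]{HL}.
Lemma~\ref{hilbert} is the easy half of the description of Hilbert functions in
\cite{DV2}, with the same proof; see also \cite{Ch}. As in Rains's work,
properness comes from the valuative criterion, in the spirit of Langton
\cite{La}. Section~\ref{properties} follows \cite{NS, DV2} in its deformation
argument and in testing modules by restriction to $E$. What appears to be new is
the construction of canonical generators and the resulting retraction
(Subsection~\ref{cramer-section}).

\subsection{Further Directions}
We do not treat the results of \cite{NS} on higher rank, on families of algebras
or on Poisson structures. It is natural to ask whether canonical generators also
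exist for stable modules of higher rank with coprime invariants. The obstacle is
Lemma~\ref{count}, whose proof uses that a single element of $M_m$ generates
almost all of $M_{m+d}$.

\section{Background Material}\label{background}

This section fixes our conventions and lists the results that are taken from the
literature.

Throughout, $k$ is a field, $K$ is an extension field, and $R$ is a commutative
noetherian $k$-algebra. We fix an Artin--Schelter regular $k$-algebra $S$ of
dimension three with Hilbert series $(1-t)^{-3}$ and put $S_R=S\otimes_kR$. A
\emph{module} is a finitely generated graded right module, and $N(i)_j=N_{i+j}$.
The groups $\Hom$ and $\Ext$ are those of degree zero, $\uHom$ and $\uExt$ are
their graded versions, and $N^*=\uHom(N,S)$. By regularity there is a resolution
\begin{equation}\label{koszul}
0\to S(-3)\to S(-2)^3\to S(-1)^3\to S\to k\to 0,
\end{equation}
and $\bigoplus_i\uExt^i(k,S)=\uExt^3(k,S)$ is concentrated in degree $-3$. The
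category $\qgr S_R$ is the quotient of the category of $S_R$-modules by those
that vanish in high degree, and $\pi$ is the quotient functor. Thus
$\pi N\cong\pi N'$ if and only if $N_{\geq j}\cong N'_{\geq j}$ for some $j$.

The notation $S=S(E,\cL,\sigma)$ means that there is a normal element $g\in S_3$
for which $S/gS$ is the twisted homogeneous coordinate ring
\[
B=\bigoplus_{j\geq0}H^0(E,\cL_j),\qquad
\cL_j=\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{j-1})^*\cL .
\]
We allow $S=k[x,y,z]$, with $E$ any cubic and $\sigma$ the identity. By
\cite{ATV1}, this covers all noncommutative planes.

Every $S$-module $N$ has a finite free resolution, and hence a Hilbert
polynomial. The rank, $c_1$ and $\chi$ of $\pi N$ are additive, and their values
on $\pi S(i)$ are $1$, $i$ and $\frac12(i+1)(i+2)$ (for $\chi$, see
\cite[Theorem~8.1]{AZ1}). So the Hilbert polynomial of $N$ is
$\frac12\rk(N)\,j(j+3)+c_1j+\chi$. In particular, the invariants $(1,0,1-n)$
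correspond to the polynomial\label{P-def}
\[
P_n(j)=\tfrac12(j+1)(j+2)-n .
\]
Call $N$ \emph{small}\label{small-def} if its Hilbert polynomial is constant. An
object of $\qgr S$ is \emph{torsion-free} if it is the image of a torsion-free
module. It is a \emph{line bundle} if it is the image of a reflexive module of
rank one.

\begin{fact}\label{facts}
The following hold for $S$, and likewise for each $S_K$.
\begin{enumerate}
\item $S$ is a noetherian domain (\cite[Theorem~8.1]{ATV1},
\cite[Theorem~3.9]{ATV2}), and each $S_R$ is noetherian
\cite[Propositions~4.9 and 4.13]{ASZ}.
\item If $N$ has no nonzero finite-dimensional submodule, then $\pd N\leq2$. If
$N$ is small, then $\uExt^1(N,S)=0$. If $N$ is torsion-free, then $N^{**}/N$ is
small. See \cite[Proposition~2.46, Theorem~4.1 and Corollary~4.2]{ATV2}.
\item There is a graded automorphism $\nu$ of $S$ such that, for $T$
finite-dimensional and $N$ arbitrary, $\Ext^3(T,N)$ is dual to
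$\Hom(N,T^\nu(-3))$. Here $T^\nu$ is $T$ with the action twisted by $\nu$. For
free $N$ this is local duality \cite[Section~4]{Ye}, and the general case follows
because $\Ext^3(T,-)$ is right exact.
\item There is an equivalence $\qgr B\simeq\coh E$ taking $B(-j)$ to $\cL_j^{-1}$
for $j\geq0$. For $j\geq i\geq 0$ it identifies $B_{j-i}$ with
$\Hom_E(\cL_j^{-1},\cL_i^{-1})$. See \cite{AV}.
\end{enumerate}
\end{fact}

Let $N$ be torsion-free of rank one. Clearing denominators in the graded ring of
fractions embeds $N$ in a shift $S(e)$. Consequently torsion-freeness in rank one
is unaffected by field extension. Let $I/N$ be the largest finite-dimensional
submodule of $S(e)/N$. We call $I$ a \emph{saturation}\label{sat-def} of $N$.
Fact~\ref{facts}(2), applied to $S(e)/I$, gives $\pd I\leq 1$. Note also that a
nonzero map between torsion-free modules of rank one is injective.

The \emph{restriction} $N|_E$\label{res-def} of a module $N$ is the sheaf
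corresponding to $N/Ng$. A sheaf on $E$ is \emph{torsion-free} if it has no
nonzero subsheaf of finite length.

\begin{lemma}\label{restriction}
\begin{enumerate}
\item If $0\to N'\to N\to N''\to0$ is exact and $N''$ is torsion-free, then the
sequence stays exact on $E$. Hence so does any free resolution of a torsion-free
module.
\item If $\pd N\leq1$ and $T\subseteq N$ satisfies $T|_E=0$, then $T=0$.
\item For $N$ torsion-free of rank one, the following are equivalent:
{\rm(a)} $N|_E$ is torsion-free; {\rm(b)} $N|_E$ is invertible; {\rm(c)} all
fibres of $N|_E$ have dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $g$ acts injectively on $N''$, we have $N'\cap Ng=N'g$.

(2) We have $T_{j+3}=T_jg$ for $j\gg0$, so $T$ is small. Let
$0\to F_1\to F_0\to N\to0$ be a free resolution. Then
$\Hom(T,F_0)=0=\Ext^1(T,F_1)$, and so $\Hom(T,N)=0$.

(3) Resolve a saturation of $N$ and apply (1). This gives an exact sequence
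$0\to\cF_1\to\cF_0\to N|_E\to0$ with $\cF_1$ and $\cF_0$ locally free of ranks
$r$ and $r+1$. Now (a) implies (b) by the Auslander--Buchsbaum formula. Condition
(c) says that $\cF_1\to\cF_0$ is injective on fibres, so it also implies (b). The
converses are clear, as $E$ is Cohen--Macaulay.
\end{proof}

The \emph{fibre} of a module or complex over $R$ at $x\in\Spec R$ is its tensor
product with $k(x)$. All questions of base change will be settled by the
following form of Nakayama's lemma.

\begin{fact}\label{nakayama}
Suppose that the fibres of a bounded complex of finitely generated projective
$R$-modules are all exact except at one fixed position. Then locally the complex
is the direct sum of a split exact complex and a free module in that position. In
particular it is exact elsewhere, and its remaining homology is projective and
commutes with base change.
\end{fact}

\begin{defn}\label{functor-def}
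A \emph{family} over $R$ is an $R$-flat object of $\qgr S_R$ whose fibres are
torsion-free with Hilbert polynomial $P_n$. Here $\pi N$ is $R$-flat precisely
when $N_j$ is flat for $j\gg0$ \cite[Lemma~E5.3]{AZ2}. Two families are
\emph{equivalent} if they become isomorphic after one is tensored with an
invertible $R$-module. Write $\uM_n(R)$ for the set of equivalence classes. A
\emph{fine moduli space} is a scheme representing the functor $\uM_n$.
\end{defn}

\section{From Sheaves to Graded Modules and Back}\label{truncation}

In this section we bound the degrees of the generators and relations of a rank
one torsion-free module. The bound allows us to replace families in $\qgr S_R$ by
graded modules, with which we work from then on.

\begin{lemma}\label{hilbert}
Let $I$ be a torsion-free module with $\pd I\leq1$ and Hilbert polynomial $P_n$,
where $n\in\mathbb Z$. Then $n\geq0$, and:
\begin{enumerate}
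\item the generators of $I$ have degrees between $0$ and $n$, and its relations
have degrees at most $n+1$;
\item $\dim I_j\leq\dim S_j-\min(n,j+1)$ for $j\geq0$, with equality for
$j\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the minimal resolution as
\[
0\to\bigoplus_{i=1}^rS(-b_i)\to\bigoplus_{i=0}^rS(-a_i)\to I\to0,\qquad
a_0\leq\dots\leq a_r,\quad b_1\leq\dots\leq b_r .
\]
If $b_i\leq a_i$ for some $i\geq 1$, then by minimality the first $i$ relations
involve only the first $i$ generators. These generators would then span a module
of rank zero, which is impossible. So $b_i>a_i$ for all $i\geq1$.

Since $c_1=0$, we have $a_0=\sum_{i\geq1}(b_i-a_i)$. If $r=0$, then $I=S$ and
$n=0$, so assume that $r>0$ and put $a=a_0$. The intervals $[a_i,b_i-1]$ for
$1\leq i\leq r$ contain, with multiplicity, exactly $a$ integers. List them as
$b_r-1=e_0\geq\dots\geq e_{a-1}\geq a$. The Hilbert series $h_I$ satisfies
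$(1-t)^3h_I=t^a+(1-t)\sum_ut^{e_u}$, and therefore
\[
h_S-h_I=\frac{c(t)}{1-t},\qquad\text{where}\quad
c(t)=\sum_{u=0}^{a-1}\big(t^u+t^{u+1}+\dots+t^{e_u-1}\big).
\]
Thus $\dim S_j-\dim I_j$ is the sum of the coefficients of $c$ in degrees at most
$j$, and $c(1)=n$. The polynomial $c$ has degree $e_0-1$, and its coefficients in
degrees $0,\dots,e_0-1$ are all positive. Hence $a_r\leq b_r-1=e_0\leq n$, and
both assertions follow.
\end{proof}

For a module $N$ over $S$ or $S_R$, apply $\uHom_S(-,N)$ to the resolution
\eqref{koszul} and take the part of degree $j$. The result is a
complex\label{D-def}
\[
\bD_j(N):\qquad 0\to N_j\to N_{j+1}^3\to N_{j+2}^3\to N_{j+3}\to0
\]
with cohomology $\uExt^i_S(k,N)_j$. Since \eqref{koszul} also presents
$S_{\geq1}$, we have
\begin{equation}\label{recover}
\ker\big(N_{j+1}^3\to N_{j+2}^3\big)=\Hom_S\big(S_{\geq1}(-j),N_{>j}\big).
\end{equation}
Thus, when $\bD_j(N)$ is exact, $N_{\geq j}$ is functorially determined by
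$N_{>j}$.

\begin{corollary}\label{linear}
Let $I$ be as in Lemma~\ref{hilbert} and let $m\geq n$. Then $\bD_j(I)$ is exact
for $j\geq m$, and the minimal resolution of $I_{\geq m}$ has the form
\begin{equation}\label{linear-res}
0\to S(-m-2)^{r_2}\to S(-m-1)^{r_1}\to S(-m)^{r_0}\to I_{\geq m}\to0,
\end{equation}
where $r_0=P_n(m)$, $r_2=P_n(m-1)$ and $r_1=r_0+r_2-1$.
\end{corollary}

\begin{proof}
The groups $\uExt^i(k,S(-b))$ lie in degree $b-3$, so the first assertion follows
from Lemma~\ref{hilbert}(1). Next consider the exact sequence
\[
\Tor_{i+1}(I/I_{\geq m},k)\to\Tor_i(I_{\geq m},k)\to\Tor_i(I,k).
\]
By \eqref{koszul} and Lemma~\ref{hilbert}(1), the outer terms lie in degrees at
most $m+i$ and vanish for $i\geq3$. By minimality, the middle term lies in
degrees at least $m+i$. This gives the shape of \eqref{linear-res}. The ranks are
read off from the Hilbert series $\sum_{j\geq m}P_n(j)t^j$.
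\end{proof}

From now on we fix $n\geq0$ and write $P=P_n$ and $m=2n$.\label{m-def}

\begin{defn}\label{trunc-def}
A \emph{truncated family} over $R$ is an $S_R$-module $M=\bigoplus_{j\geq m}M_j$
with torsion-free fibres, such that $M_j$ is projective of rank $P(j)$ for all
$j\geq m$.
\end{defn}

By Lemma~\ref{hilbert}(2), a truncated family over a field equals $I_{\geq m}$,
where $I$ is its saturation. Hence Corollary~\ref{linear} applies to the fibres
of any truncated family.

\begin{prop}\label{families}
The functor $\pi$ induces a bijection between isomorphism classes of truncated
families and of families over $R$. It commutes with base change and with tensoring
by invertible $R$-modules.
\end{prop}

\begin{proof}
The last sentence is clear. If $M$ is a truncated family, then $\bD_j(M)$ is
exact for $j\geq m$, by Corollary~\ref{linear} and Fact~\ref{nakayama}. So
\eqref{recover} recovers $M$ from $M_{\geq j}$ for any $j$. This proves
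injectivity.

Now let $\pi N$ be a family, and write its fibre at $x$ as $\pi I^x$ with $I^x$ as
in Lemma~\ref{hilbert}. Choose an exact sequence $0\to N'\to F\to N\to0$ of
$S_R$-modules with $F$ free. For $j\gg0$ the complex $\bD_j(F)$ is exact, and so
$H^i\bD_j(N)\cong H^{i+1}\bD_j(N')$. Repeating this four times shows that
$\bD_j(N)$ is exact for $j\gg0$. We may therefore choose $j_0\geq m$ such that,
for $j\geq j_0$, the complex $\bD_j(N)$ is exact with projective terms. Its fibres
are then exact too. By \eqref{recover}, the fibre of $N_{\geq j_0}$ at every point
$x$ is isomorphic to $I^x_{\geq j_0}$.

It remains to extend $N_{\geq j_0}$ down to degree $m$. Suppose that $j\geq m$
and that $M=M_{>j}$ has projective graded pieces and fibres $I^x_{>j}$. The
complex $M_{j+1}^3\to M_{j+2}^3\to M_{j+3}\to0$ is exact on fibres, by
Corollary~\ref{linear}. So Fact~\ref{nakayama} and \eqref{recover} show that
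$M_j:=\Hom_S(S_{\geq1}(-j),M)$ is projective with fibres $I^x_j$. Adjoin it to
$M$, setting $\phi\cdot a=\phi(a)$ for $\phi\in M_j$ and $a\in S_{\geq1}$. The new
module has fibres $I^x_{\geq j}$. After $j_0-m$ steps we obtain a truncated family
with image $\pi N$.
\end{proof}

The last result of this section shows that torsion can be detected in a single
degree.

\begin{lemma}\label{criterion}
Let $M$ be an $S$-module generated in degree $m$, with $\dim M_j=P(j)$ for
$j\geq m$. Suppose that $P(m+d)<2\dim S_d$ and that $xa\neq0$ for all nonzero
$x\in M_m$ and $a\in S_d$. Then $M$ is torsion-free.
\end{lemma}

\begin{proof}
Let $T$ be the torsion submodule of $M$ and put $N=M/T$. Then $N$ has rank one
and contains a copy of $S(-m)$. Hence
$\dim T_{m+d}\leq P(m+d)-\dim S_d<\dim S_d$, and the hypothesis forces $T_m=0$.

The Hilbert polynomial of $N$ is eventually at most $P$. It therefore has the
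form $P_{n'}(j-e)$, where either $e>0$, or $e=0$ and $n'\geq n$. Let $I$ be a
saturation of $N(e)$. Then
\[
\dim I_{m-e}\geq\dim N_m=\dim S_m-n>\dim S_m-(m+1)=\dim S_{m-1}.
\]
By Lemma~\ref{hilbert} this forces first $e=0$ and then $n'\leq n$. So $n'=n$ and
$N_m=I_m$. Corollary~\ref{linear} now gives $N=I_{\geq m}$. This module has the
same Hilbert function as $M$, and so $T=0$.
\end{proof}

\section{Moduli Spaces: Construction}\label{construct}

We now prove that $\uM_n$ is represented by a projective scheme. In
Subsection~\ref{framed-section} we parametrize truncated families with chosen
generators, and in Subsection~\ref{cramer-section} we make that choice canonical.
The following integers are used throughout.

\begin{notation}\label{numbers}
Put $v=P(m)=2n^2+2n+1$. For $d>0$, put $w=P(m+d)$ and $s=\dim S_d$. If $2v$
divides $m+d+1$, then $w\equiv-n \pmod v$, and so $w$ is prime to $v$. Since
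$w/s\to1$ as $d\to\infty$, we may fix such a $d$ with
\[
w<2s\qquad\text{and}\qquad (v-1)(w+v+1)\leq vs .
\]
Fix positive integers $p$ and $q$ with $pv=qw+1$. As $(p+1)v\leq q(w+v+1)$, we
have
\begin{equation}\label{inequality}
(p+1)(v-1)\leq qs .
\end{equation}
\end{notation}

\subsection{Modules with Generators}\label{framed-section}
Let $U$ be a finite-dimensional $k$-vector space. A \emph{$U$-framed
family}\label{framed-def} over $R$ is a pair $(M,\rho)$, where $M$ is a truncated
family and $\rho:U\otimes R\to M_m$ is a surjection.

\begin{prop}\label{framed}
The functor of isomorphism classes of $U$-framed families is represented by a
quasi-projective $k$-scheme $X$.
\end{prop}

\begin{proof}
Define $r_0,r_1,r_2$ by Corollary~\ref{linear}. Let $Y$ parametrize triples
consisting of a quotient bundle $F_0$ of $U$, a subbundle
$F_1\subseteq F_0\otimes S_1$ and a subbundle $F_2\subseteq F_1\otimes S_1$, such
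that $\rk F_i=r_i$ and the induced map $F_2\to F_0\otimes S_2$ is zero. This is a
closed subscheme of a tower of three Grassmann bundles, so it is projective. It
carries the complex
\begin{equation}\label{complex}
\bC:\quad 0\to C_2\to C_1\to C_0\to0,\qquad C_i=F_i\otimes S(-m-i).
\end{equation}
Let $X\subseteq Y$ be the set of points $y$ at which the fibre $\bC_y$ is a
resolution of a torsion-free module.

A framed family $(M,\rho)$ over $R$ determines
\[
F_0=M_m,\quad F_1=\ker(F_0\otimes S_1\to M_{m+1}),\quad
F_2=\ker(F_1\otimes S_1\to F_0\otimes S_2).
\]
By \eqref{linear-res}, Fact~\ref{nakayama} applies first to
$F_0\otimes S_1\to M_{m+1}\to0$ and then to
$F_1\otimes S_1\to F_0\otimes S_2\to M_{m+2}\to0$. So $F_1$ and $F_2$ are
subbundles of ranks $r_1$ and $r_2$ that commute with base change. The resulting
complex $\bC$ resolves $M$ on each fibre, and hence it resolves $M$. Thus
$(M,\rho)$ gives a map $\Spec R\to Y$ with image in $X$. Conversely, given such a
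map, Fact~\ref{nakayama} shows that the pullback of $\bC$ resolves a truncated
family, framed by $U\otimes R\to F_0$. The two constructions are mutually inverse,
so it remains to prove that $X$ is open.

The restriction $\bC|_E$ is a complex of vector bundles on $Y\times E$. Fibrewise
exactness is an open condition \cite[IV.12.3.3]{EGA} and $E$ is proper. So the
points $y$ for which $\bC_y|_E$ is exact at $C_1$ and $C_2$ form an open set $Y'$.
It contains $X$ by Lemma~\ref{restriction}(1).

Let $y\in Y'$ and put $H_i=H_i(\bC_y)$. The long exact sequence for
multiplication by $g$ embeds $H_i/H_ig$ in $H_i(\bC_y/\bC_yg)$. Hence
$H_1|_E=H_2|_E=0$. Lemma~\ref{restriction}(2), applied first to
$H_2\subseteq C_{2,y}$ and then to $H_1\subseteq C_{1,y}/C_{2,y}$, gives
$H_2=H_1=0$. Over $Y'$, therefore, $M=H_0(\bC)$ has locally free graded pieces, of
rank $P(j)$ for $j\geq m$.

Finally, the pairs of lines $([x],[a])\in\bP(M_m)\times\bP(S_d)$ with $xa=0$ form
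a closed set, whose image in $Y'$ is closed. By Lemma~\ref{criterion}, applied to
geometric fibres, the complement of this image is $X$.
\end{proof}

\subsection{Canonical Generators}\label{cramer-section}
Let $\bA$\label{A-def} be the affine space of $p\times q$ matrices with entries in
$S_d$. For a truncated family $M$, write $V=M_m$ and $W=M_{m+d}$. A matrix
$A\in\bA$ defines a linear map
\[
V^p\to W^q,\qquad x=(x_1,\dots,x_p)\mapsto xA,
\]
between modules of ranks $qw+1$ and $qw$. The next lemma is the heart of the
paper.

\begin{lemma}\label{count}
Let $M$ be a truncated family over an algebraically closed field $K$. For general
$A\in\bA(K)$, the kernel of $V^p\to W^q$ is spanned by a single vector $x$, and
the entries of $x$ span $V$.
\end{lemma}

\begin{proof}
We work over $K$. Consider the incidence variety
\[
Z=\{([x],A)\in\bP(V^p)\times\bA:\ xA=0\}.
\]
For fixed $x\neq0$, the linear map $A\mapsto xA$ has image $(\sum_ix_iS_d)^q$.
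Since $M$ is torsion-free, the fibre of $Z$ over $[x]$ therefore has codimension at
least $qs$ in $\bA$. If the $x_i$ span $V$, then the codimension is $qw$, because
$VS_d=W$.

If the $x_i$ do not span $V$, they lie in a hyperplane. Such points $[x]$ form a
closed set of dimension at most $(v-1)+p(v-1)-1$, which is less than $qs$ by
\eqref{inequality}. The part $Z'$ of $Z$ lying over this set thus has dimension
less than $\dim\bA$. The rest of $Z$ has dimension at most
$(pv-1)+\dim\bA-qw=\dim\bA$.

It follows that the general fibre of $Z\to\bA$ is finite and misses $Z'$. This
fibre is the projective space of the kernel of $V^p\to W^q$, and it is nonempty
since $pv>qw$. Hence it is a single point.
\end{proof}

We use Cramer's rule in the following form. Let $\phi:F\to G$ be a map of
projective modules of ranks $r+1$ and $r$ over a commutative ring. Then
\[
\textstyle\bigwedge^r\phi\ \in\ \Hom(\bigwedge^rF,\det G)
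=F\otimes(\det F)^{-1}\otimes\det G
\]
is the vector of signed maximal minors of $\phi$. Over a field it spans
$\ker\phi$ whenever that kernel is one-dimensional.

Let $k[\bA]_{qw}$ be the space of forms of degree $qw$ on $\bA$. From now on,
$U$\label{U-def} is the dual of $(k[\bA]_{qw})^p$, and $X$ is the corresponding
scheme from Proposition~\ref{framed}. By Proposition~\ref{families}, we may regard
$\uM_n$ as the functor of equivalence classes of truncated families. Forgetting the
framing then defines a map of functors $f:X\to\uM_n$.

\begin{prop}\label{section}
There is a map of functors $\iota:\uM_n\to X$ with $f\circ\iota=\mathrm{id}$.
\end{prop}

\begin{proof}
Let $M$ be a truncated family over $R$ and put
$L_M=(\det V)^{-p}\otimes(\det W)^q$. Apply Cramer's rule, over the ring
$R\otimes k[\bA]$, to the map $V^p\to W^q$ given by the generic matrix. The minors
are forms of degree $qw$ on $\bA$. So we obtain an element of
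$(V\otimes L_M)^p\otimes_k k[\bA]_{qw}$, or equivalently a linear map\label{kappa-def}
\[
\kappa_M:\ U\otimes R\longrightarrow V\otimes L_M .
\]
This map is compatible with base change and with isomorphisms of truncated
families. At a geometric point, its image contains the entries of the vector of
minors of $V^p\to W^q$ for every $A$. Thus $\kappa_M$ is surjective, by
Lemma~\ref{count} and Nakayama's lemma. We define
\[
\iota(M)=(M\otimes_RL_M,\ \kappa_M)\ \in\ X(R).
\]

We must check that $\iota(M\otimes_RL)\cong\iota(M)$ for an invertible $R$-module
$L$. A local trivialization of $L$ gives such an isomorphism locally. Two
trivializations differ by a unit $\lambda$, and the automorphism $\lambda$ of $M$
acts on $M\otimes L_M$ by $\lambda^{1-pv+qw}=1$. The local isomorphisms therefore
glue. So $\iota$ is well defined on $\uM_n$. Since $M\otimes L_M$ is equivalent to
$M$, we have $f\circ\iota=\mathrm{id}$.
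\end{proof}

\begin{thm}\label{construction}
The functor $\uM_n$ is represented by a projective $k$-scheme $\M_n$.
\end{thm}

\begin{proof}
By Yoneda's lemma, $\theta=\iota\circ f$ is an endomorphism of the scheme $X$.
Since $f\circ\iota=\mathrm{id}$, the map $\iota$ identifies $\uM_n(R)$ with
$\{x\in X(R):\theta(x)=x\}$. So $\uM_n$ is represented by the inverse image $\M_n$
of the diagonal under $(\mathrm{id},\theta):X\to X\times X$. This is a closed
subscheme of $X$, and hence it is quasi-projective.

To prove that $\M_n$ is proper, let $R$ be a discrete valuation ring with fraction
field $K$ and let $M$ be a truncated family over $K$. Embed $M$ in a shift $S_K(e)$
and put $M'=M\cap S_R(e)$. Each $M'_j$ is a direct summand of $S_R(e)_j$ of rank
$P(j)$. The fibres of $M'$ therefore embed in those of $S_R(e)$, and so they are
torsion-free. Thus $M'$ is a truncated family extending $M$, and the valuative
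criterion applies.
\end{proof}

\section{Moduli Spaces: Properties}\label{properties}

This section completes the proof of Theorem~\ref{main}. We first study $\M_n$
locally, and then turn to its open subscheme of line bundles.

\subsection{Smoothness and Dimension}

\begin{thm}\label{smooth}
The scheme $\M_n$ is smooth of dimension $2n$ at each of its points.
\end{thm}

\begin{proof}
The functor $\uM_n$ is compatible with field extension, so we may assume that $k$
is algebraically closed. Let $M=I_{\geq m}$ be a $k$-point and put $T=I/M$. By
\eqref{linear-res}, $\Ext^i(M,T)=0$ for all $i$. Since $\pd I\leq1$, it follows
that
\[
\Ext^2(M,M)\cong\Ext^2(M,I)\cong\Ext^3(T,I).
\]
By Fact~\ref{facts}(3), this group is dual to $\Hom(I,T^\nu(-3))$. The module $I$
is presented in degrees at most $n+1$, and in those degrees $T^\nu(-3)$ agrees with
$I^\nu(-3)$. So the dual group is $\Hom(I,I^\nu(-3))$. A nonzero map
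$I\to I^\nu(-3)$ would be injective, which is impossible in the lowest degree of
$I$. Hence $\Ext^2(M,M)=0$.

Let $R'\to R$ be a surjection of finite-dimensional local $k$-algebras whose
kernel $\mathfrak a$ is killed by the maximal ideal. A truncated family over $R$
with fibre $M$ is resolved by a complex \eqref{complex}. Lift its differentials to
matrices $\partial_1'$ and $\partial_2'$ over $S_{R'}$, and use bars to denote
closed fibres. Then $\partial_1'\partial_2'$ lies in
$\Hom(\bar C_2,\bar C_0)\otimes\mathfrak a$. As $\Ext^2(M,M)=0$, it equals
$\alpha\bar\partial_2+\bar\partial_1\beta$ for some matrices $\alpha$ and $\beta$
with entries in $S_1\otimes\mathfrak a$. So $\partial_1'-\alpha$ and
$\partial_2'-\beta$ form a complex. By Fact~\ref{nakayama}, it resolves a truncated
family over $R'$ that lifts the given one. Thus $\M_n$ is smooth.

Every nonzero endomorphism of $M$ is injective, hence bijective, and so
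$\Hom(M,M)=k$. The tangent space at $M$ is therefore the space $\Ext^1(M,M)$ of
first order deformations. Computing the Euler characteristic of
$\Ext^\bullet(M,M)$ from \eqref{linear-res} gives
\begin{align*}
1-\dim\Ext^1(M,M)&=r_0P(m)-r_1P(m+1)+r_2P(m+2)\\
&=(2n^2+2n+1)^2-(4n^2+2n)(2n^2+4n+3)\\
&\qquad+2n^2(2n^2+6n+6)\\
&=1-2n.\qedhere
\end{align*}
\end{proof}

\subsection{Line Bundles}
Let $\opn$\label{open-def} be the set of points $M$ of $\M_n$ for which $M|_E$ is
torsion-free.

\begin{thm}\label{bundles}
\begin{enumerate}
\item $\opn$ is open and nonempty.
\item $\opn$ contains every line bundle in $\M_n$. If $n<\epsilon$, all of its
points are line bundles.
\item If $E$ is smooth and $|\sigma|=\infty$, then $\epsilon=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The universal family restricts to a coherent sheaf on $\M_n\times E$, namely
the cokernel of $C_1|_E\to C_0|_E$. The locus where its fibres have dimension at
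least two is closed, and so is the image of this locus in $\M_n$. By
Lemma~\ref{restriction}(3), the complement of that image is $\opn$.

For nonemptiness we may assume that $k$ is algebraically closed. If $n=0$, take
$S$ itself. For $n>0$, choose a section of the very ample sheaf
$\cL_{n+1}\otimes\cL_n^{-1}$ with finitely many zeros. Then choose a section of the
very ample sheaf $\cL_{n+1}\otimes\cL_1^{-1}$ that vanishes at none of them. By
Fact~\ref{facts}(4) these sections lift to elements of $S_1$ and $S_n$, which define
an exact sequence
\[
0\to S(-n-1)\to S(-n)\oplus S(-1)\to N\to0 .
\]
The module $N$ has Hilbert polynomial $P_n$, and $N|_E$ is invertible. Let $T$ be
the torsion submodule of $N$. By Lemma~\ref{restriction}(3), the quotient $(N/T)|_E$
of $N|_E$ is also invertible, and so it equals $N|_E$. Parts (1) and (2) of that
lemma now give $T|_E=0$ and $T=0$. Hence $\pi N$ is a point of $\opn$.

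(2) Since $\Pic E\to\Pic E_K$ is injective, $\epsilon$ is unchanged by field
extension. It therefore suffices to consider $k$-points. If $J$ is reflexive,
dualizing a presentation of $J^*$ embeds $J$ in a free module $F$ with torsion-free
quotient. Then $J|_E\subseteq F|_E$ is torsion-free. This proves the first
assertion.

For the second, let $\lambda_j$ be the class of $\cL_j$ in $\Pic E$, written
additively. Restrict the shifts of \eqref{koszul} to $E$ and take determinants. This
shows that the third differences of the sequence $(\lambda_j)$ vanish. So
$\eta=\lambda_{j+2}-2\lambda_{j+1}+\lambda_j$ is independent of $j$, and
$[(\sigma^j)^*\cL]=\lambda_{j+1}-\lambda_j=[\cL]+j\eta$. In other words, $\epsilon$
is the order of $\eta$.

Now suppose that $M|_E$ is torsion-free and put $J=M^{**}$. The Hilbert polynomial
of $J/M$ is a constant $e\geq0$, by Fact~\ref{facts}(2). So $J$ has Hilbert
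polynomial $P_{n-e}$, and Lemma~\ref{hilbert} gives $e\leq n$. Both $M/Mg$ and $J/Jg$
have Hilbert polynomial $3j$. The kernel and cokernel of $M/Mg\to J/Jg$ therefore
have the same Hilbert polynomial, which is constant because the cokernel is a
quotient of $J/M$. The kernel thus defines a finite length subsheaf of $M|_E$, and
this subsheaf must be zero. Hence $M|_E\cong J|_E$.

Compute the determinants of these two sheaves from \eqref{linear-res}, using the
same $m$ for both. The ranks $(r_0,r_1,r_2)$ for $J$ exceed those for $M$ by
$(e,2e,e)$, and so $e\eta=0$. As $0\leq e\leq n<\epsilon$, this forces $e=0$. Thus
$\pi M=\pi J$ is a line bundle.

(3) A smooth cubic has only finitely many automorphisms that fix the class of
$\cL$. So if $\epsilon<\infty$, then $\sigma^\epsilon$ has finite order.
\end{proof}

This completes the proof of Theorem~\ref{main}. We end by showing that, for singular
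$E$, the condition $|\sigma|=\infty$ cannot replace $n<\epsilon$.

\begin{example}\label{example}
Let $S=\mathbb C\{x,y,z\}/(xy+yx,\ xz-2zx,\ yz-2zy)$. Here $E$ is the triangle
$xyz=0$ and $g=xyz$. On the line $x=0$ we have $\sigma(0:y:z)=(0:y:2z)$, and so
$|\sigma|=\infty$. Define a module $Q$ with $Q_j=\mathbb C^2$ for $j\geq0$ by letting
$x$, $y$ and $z$ act from $Q_j$ to $Q_{j+1}$ as
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}2^j&0\\0&2^j\end{pmatrix}.
\]
The map $S\to Q$ sending $1$ to $(1,0)$ is onto in positive degrees, so its kernel
$N$ has Hilbert polynomial $P_2$. Since $g:Q_j\to Q_{j+3}$ is bijective,
$N|_E\cong\cO_E$. Thus $\pi N$ is a point of $(\bP_S\smallsetminus E)^{[2]}$.

Suppose that $\pi N\cong\pi J$ with $J$ reflexive. By Fact~\ref{facts}(2), passing to
a submodule with small quotient does not change the dual. Hence
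$J^*\cong N^*\cong S^*$ and $J\cong S$, which has the wrong Hilbert polynomial. So
$\pi N$ is not a line bundle.
\end{example}

\section*{Index of Notation}

\begin{multicols}{2}
\noindent
$\bA$ \hfill\pageref{A-def}\\
$\bC$ \hfill\pageref{complex}\\
$\bD_j(N)$ \hfill\pageref{D-def}\\
$d,p,q,s,v,w$ \hfill\pageref{numbers}\\
$\epsilon$ \hfill\pageref{eps-def}\\
Family, $\uM_n$ \hfill\pageref{functor-def}\\
Framed family, $X$ \hfill\pageref{framed-def}\\
$\kappa_M$, $L_M$ \hfill\pageref{kappa-def}\\
$m$, $P$ \hfill\pageref{m-def}\\
$N|_E$ \hfill\pageref{res-def}\\
$P_n$ \hfill\pageref{P-def}\\
$\opn$ \hfill\pageref{open-def}\\
$r_0,r_1,r_2$ \hfill\pageref{linear}\\
Saturation \hfill\pageref{sat-def}\\
Small module \hfill\pageref{small-def}\\
Truncated family \hfill\pageref{trunc-def}\\
$U$ \hfill\pageref{U-def}
\end{multicols}

\end{document}
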